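\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\hb}{\mathcal{H}(b)}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\textbf{A short construction of smooth approximants in de Branges-Rovnyak spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limani and Malman proved that functions smooth up to the boundary are dense in the de Branges-Rovnyak space $\hb$ when the symbol $b$ satisfies certain conditions involving Beurling-Carleson sets. Their proof is by duality, and passes through an irreducibility theorem for the shift and a permanence theorem for inner factors. We give a short direct proof, in which one formula produces smooth approximants of every reproducing kernel. The cut-off function in the formula needs no boundary regularity, and the main estimate is an application of Parseval's identity. The constructive form of Khrushchev's theorem on smooth Cauchy transforms follows from the same estimate.
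\end{abstract}

\section{Introduction}
\label{introsec}

Let $b$ be a non-zero function in the closed unit ball of $H^\infty$, the algebra of bounded analytic functions in the unit disk $\D$, and let $\hb$ be the \textit{de Branges-Rovnyak space} with reproducing kernel
\begin{equation} \label{kernel}
k_b(\lambda,z) = \frac{1-\conj{b(\lambda)}b(z)}{1-\conj{\lambda}z}, \quad \lambda, z \in \D.
\end{equation}
Denote by $\A^\infty$ the class of analytic functions in $\D$ all of whose derivatives extend continuously to the unit circle $\T$. The kernels \eqref{kernel} are in general as rough on $\T$ as $b$ is. When is $\A^\infty \cap \hb$ nevertheless dense in $\hb$?

The answer involves the weight $\Delta = \sqrt{1-|b|^2}$ on $\T$. Sarason showed that the polynomials form a dense subset of $\hb$ if $\log \Delta$ is integrable with respect to normalized Lebesgue measure $m$, that is, if $b$ is not an extreme point of the ball (see \cite{sarason}). Aleman and Malman showed in \cite{AM} that functions continuous up to $\T$ are dense for every $b$. For smooth approximation one needs the \textit{Beurling-Carleson sets}. These are the non-empty closed sets $E \subseteq \T$, of zero or positive measure, whose complementary arcs $A_j$ satisfy $\sum_j |A_j|\log(1/|A_j|) < \infty$. If $d_E$ denotes the arc-length distance to $E$, then integration over each arc turns this condition into
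\begin{equation} \label{BC}
\int_{\T \setminus E} \log d_E \, dm > -\infty.
\end{equation}
Since $d_{E \cup F} = \min(d_E,d_F)$, the class is closed under finite unions.

For a finite positive Borel measure $\sigma$ on $\T$, singular or not, put
\[ S_\sigma(z) = \exp\Big( -\int_\T \frac{\zeta+z}{\zeta-z}\, d\sigma(\zeta) \Big). \]
The canonical factorization of $b$ (see \cite{garnett}) then reads
\begin{equation} \label{factorization}
b = BS_\mu, \qquad d\mu = d\nu + \log(1/|b|)\, dm,
\end{equation}
where $B$ is a Blaschke product, including a unimodular constant, and $\nu$ is singular. One can write $\nu = \nu_{\mathcal{C}} + \nu_{\mathcal{K}}$, where $\nu_{\mathcal{C}}$ is carried by countably many Beurling-Carleson sets of measure zero and $\nu_{\mathcal{K}}$ gives no mass to any such set. The density theorem of Limani and Malman \cite[Theorem 7.3]{LM} states that $\A^\infty \cap \hb$ is dense in $\hb$ if $b$ is extreme and there is an increasing sequence of Beurling-Carleson sets $E_n$ of positive measure such that
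\begin{equation} \label{LMhyp}
\begin{gathered}
\int_{E_n} \log \Delta \, dm > -\infty \ \text{ for all } n, \\
\Delta = 0 \ \text{ a.e. on } \T \setminus \cup_n E_n, \qquad \nu_{\mathcal{K}}(\T \setminus \cup_n E_n) = 0.
\end{gathered}
\end{equation}
They had earlier treated finite orders of smoothness in \cite{LMinner} and \cite{LMproblem}. The characterization of the symbols which admit smooth approximation was later completed by Malman in \cite{malman}.

The proof in \cite{LM} has several stages. A Whitney decomposition yields an analytic cut-off function with controlled derivatives. This gives families of smooth Cauchy transforms, which are placed in specially constructed weighted sequence spaces. The shift on an associated space is shown to be completely non-isometric, and inner factors are shown to persist under limits in that space. A duality argument in an isometric model of $\hb$ then gives the theorem. We know of no earlier proof for the whole class \eqref{LMhyp} which avoids this route.

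The purpose of this article is to replace these stages by a formula. Let $P_+$ be the orthogonal projection of $L^2(m)$ onto the Hardy space $H^2$, in other words the Cauchy transform, and let $T_\varphi f = P_+(\varphi f)$. Our approximants are
\begin{equation} \label{formula}
f = P_+\big( \conj{g}\,( p\,1_E + k\,1_{\T \setminus E}) \big).
\end{equation}
Here $E$ is a Beurling-Carleson set, $k$ is a reproducing kernel for a divisor of $b$ which is analytic across $\T \setminus E$, and $p$ is a Taylor polynomial of $k$. The function $g$ is outer and close to $1$ in $H^2$. It is $O(\Delta)$ on $E$, and $O(d_E^N)$ off $E$ for every $N$. The proof consists of comparing $f$ with two functions. The difference between $f$ and the polynomial $T_{\conj{g}}p$ is a Cauchy integral over $\T \setminus E$, and it is smooth because $g$ decays near $E$. The difference between $f$ and $T_{\conj{g}}k$ is a Cauchy integral over $E$, and it is small in $\hb$ because $g = O(\Delta)$ there. We construct $g$ in Section \ref{cutoffsec}, prove the smoothness in Section \ref{cauchysec}, and deduce the theorem in Section \ref{dbrsec}. The extremality of $b$ is not used.

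Formula \eqref{formula} joins two known schemes. For $E = \T$ it becomes $T_{\conj{g}}p$, the approximant used for non-extreme $b$ by El-Fallah, Fricain, Kellay, Mashreghi and Ransford in \cite{EFKMR}. For $m(E) = 0$ it becomes $T_{\conj{g}}k$, the approximant used for inner $b$ by Limani and Malman in \cite{LMmodel}, where $g$ is a smooth function derived from the construction of Taylor and Williams \cite{TW} (see also the earlier work \cite{DK} of Dyakonov and Khavinson). From \cite{LM} we borrow the passage to kernels of divisors of $b$, the splitting of a Cauchy integral over $E$ and its complement, and the routine estimate in Lemma \ref{tamelemma}. A note in the source file of \cite{LM} says that an earlier version, which we have not seen, contained constructive procedures for a smaller class of spaces. What we add is formula \eqref{formula}, and the observation that only the size of $g$ matters. No result from the papers named in this paragraph is assumed below.

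We remark that the argument depends on \eqref{BC}, and so it does not give a constructive proof of the theorem in \cite{AM} for arbitrary symbols.

\section{Construction of a rough cut-off function}
\label{cutoffsec}

We will never differentiate the cut-off function, so it is enough to prescribe its modulus. We take an infinite product of the familiar truncations $\min(1, \rho/t)$, a single one of which is used in \cite{EFKMR}. Throughout, $\ip{\cdot}{\cdot}$ and $\|\cdot\|_2$ refer to $L^2(m)$, and constants such as $C_N$ may change from line to line.

\begin{lemma} \label{cutoff}
Let $\rho \geq 0$ be a measurable function on $\T$ with $\log \rho \in L^1(m)$, and let $\varepsilon > 0$. There exists an outer function $g$ such that $\|g\|_\infty \leq 1$, $\|1-g\|_2 \leq \varepsilon$, and $|g| \leq C_N \rho^N$ almost everywhere on $\T$ for each positive integer $N$.
\end{lemma}

\begin{proof}
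By dominated convergence, $\int_\T \log^+(t/\rho)\,dm \to 0$ as $t \to 0^+$. Choose $t_j > 0$ with $\sum_{j \geq 1} \int_\T \log^+(t_j/\rho)\,dm \leq \varepsilon^2/2$, and let $g$ be the outer function with $g(0) > 0$ and boundary modulus
\[ |g| = \prod_{j=1}^\infty \min(1, \rho/t_j). \]
Keeping only the first $N$ factors gives $|g| \leq \rho^N/(t_1 \cdots t_N)$. Moreover $g(0) \geq e^{-\varepsilon^2/2}$, and so $\|1-g\|_2^2 \leq 2 - 2g(0) \leq \varepsilon^2$.
\end{proof}

\section{Smooth Cauchy transforms of rough functions}
\label{cauchysec}

\subsection{A one-sided Fourier estimate}

Let $E \subseteq \T$ be closed and non-empty. We call a function $F \in C^\infty(\T \setminus E)$ \textit{tame off $E$} if its derivatives with respect to arc length satisfy
\[ |F^{(N)}| \leq C_N\, d_E^{-2N}, \quad N = 0, 1, 2, \ldots \]
In particular, $F$ is bounded. By the Leibniz rule the tame functions form an algebra, which contains the restrictions of all functions in $C^\infty(\T)$.

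\begin{lemma} \label{tamelemma}
If $\sigma$ is a finite positive measure on $E$, then $S_\sigma$ is tame off $E$.
\end{lemma}

\begin{proof}
The function $S_\sigma$ is analytic across $\T \setminus E$, and on that set
\[ S_\sigma(e^{it}) = e^{iv(t)}, \qquad v(t) = \int_E \cot\Big(\frac{s-t}{2}\Big)\, d\sigma(e^{is}). \]
Here $v$ is real, and for $j \geq 1$ we have $v^{(j)} = O(d_E^{-j-1}) = O(d_E^{-2j})$. The $N$th derivative of $e^{iv}$ is a linear combination of the terms $e^{iv}v^{(j_1)} \cdots v^{(j_r)}$ with positive indices adding up to $N$, and each of them is $O(d_E^{-2N})$.
\end{proof}

In the next proposition the function $\conj{g}F$ need not be continuous anywhere. This does no harm, since $P_+$ sees only the non-negative frequencies, and multiplication by $\conj{g}$ can only lower frequencies.

\begin{prop} \textbf{(Smoothness from decay of the cut-off)} \label{smoothprop}
Let $F$ be tame off $E$, and let $g \in H^\infty$ satisfy
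\begin{equation} \label{decay}
|g| \leq C_N\, d_E^N \ \text{ a.e. on } \T \setminus E, \quad N = 1, 2, \ldots
\end{equation}
Then $P_+(\conj{g}F1_{\T \setminus E}) \in \A^\infty$.
\end{prop}

\begin{proof}
Set $F = 0$ on $E$. The $n$th Taylor coefficient of $P_+(\conj{g}F)$ is $\ip{F}{\zeta^n g}$, and it suffices to show that this is $O(n^{-N/3})$ for every $N$.

Let $n \geq 1$ and $\delta = n^{-1/3}$. Fix a smooth probability density $\psi$ supported in $[-1,1]$, and let $\chi$ be the convolution of the indicator function of $\{d_E \geq 2\delta\}$ with $\delta^{-1}\psi(t/\delta)$. Then $0 \leq \chi \leq 1$ and
\[ \chi = 0 \text{ on } \{d_E < \delta\}, \qquad \chi = 1 \text{ on } \{d_E \geq 3\delta\}, \qquad |\chi^{(j)}| \leq C_j \delta^{-j}, \]
where the constants, here and below, do not depend on $n$.

The function $(1-\chi)F$ is bounded by $\|F\|_\infty$ and vanishes outside $\{0 < d_E < 3\delta\}$. Therefore \eqref{decay} gives
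\[ |\ip{(1-\chi)F}{\zeta^n g}| \leq C_N \delta^N = C_N n^{-N/3}. \]
The function $G = \chi F$ is smooth on all of $\T$, and $|G^{(N)}| \leq C_N \delta^{-2N}$ by the Leibniz rule. Since $\zeta^n g$ has no frequencies below $n$, Parseval's identity gives
\[ |\ip{G}{\zeta^n g}| \leq \|g\|_2 \Big( \sum_{j \geq n} |\widehat{G}(j)|^2 \Big)^{1/2} \leq \|g\|_2 \, n^{-N} \|G^{(N)}\|_2 \leq C_N n^{-N/3}. \]
Adding the two estimates finishes the proof.
\end{proof}

\subsection{Khrushchev's theorem}

This subsection is not needed for the density theorem. Khrushchev proved in \cite{khrushchev} that a Beurling-Carleson set $E$ of positive measure supports a function with a non-zero smooth Cauchy transform, and \cite[Proposition 3.1]{LM} gives an explicit dense family of such functions. The corollary below contains that proposition, since the function denoted there by $gW$ is bounded and satisfies \eqref{decay}. A simpler choice of $g$ comes from Lemma \ref{cutoff} with $\rho = w1_E + d_E$, where $w$ is any bounded weight with $\int_E \log w \, dm > -\infty$. This choice also satisfies $|g| \leq Cw$ on $E$.

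\begin{cor} \textbf{(Smooth Cauchy transforms of functions on $E$)}
Let $E \neq \T$ be a Beurling-Carleson set of positive measure, and let $g \in H^\infty$ be non-zero and satisfy \eqref{decay}. For an analytic polynomial $p$, put $s_p = \conj{\zeta p g}\,1_E$. Then $P_+s_p \in \A^\infty$, and $P_+s_p \neq 0$ if $p \neq 0$. The functions $s_p$ are dense in $L^2(E)$, and the functions $P_+s_p$ are dense in $H^2$.
\end{cor}

\begin{proof}
Since $P_+(\conj{\zeta p g}) = 0$, we have $P_+s_p = -P_+(\conj{g}\,\conj{\zeta p}\,1_{\T \setminus E})$, which is in $\A^\infty$ by Proposition \ref{smoothprop}. Recall that a non-zero function in $H^2$ is non-zero almost everywhere on $\T$. If $P_+s_p = 0$, then $\conj{s_p}$ lies in $H^2$ and vanishes on an arc, so $s_p = 0$ and $p = 0$. By Runge's theorem $1/\zeta$ is a uniform limit of polynomials on $E$, so the polynomials are dense in $L^2(E)$. As $\zeta g$ is bounded and non-zero almost everywhere, the functions $s_p$ are dense too. Finally, $P_+: L^2(E) \to H^2$ has dense range because its adjoint $h \mapsto h1_E$ is injective.
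\end{proof}

\section{Smooth approximation in $\hb$}
\label{dbrsec}

\subsection{Two standard facts about $\hb$}

We use the usual description of $\hb$ as the range of $D_b = (I - T_bT_{\conj{b}})^{1/2}$ on $H^2$, with the norm $\|f\|_b = \min\{ \|x\|_2 : D_bx = f\}$. This description and the following facts belong to the basic theory in \cite{sarason}. We include the short proof.

\begin{lemma} \label{hblemma}
Let $b$ be in the closed unit ball of $H^\infty$.
\begin{enumerate}[(i)]
\item If $u \in L^2(m)$, then $P_+(\Delta u) \in \hb$ and $\|P_+(\Delta u)\|_b \leq \|u\|_2$.
\item If $c$, $b/c$ and $g$ are in the closed unit ball of $H^\infty$, then $T_{\conj{g}}$ maps $\hil(c)$ contractively into $\hb$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function $f \in H^2$ lies in $\hb$ and satisfies $\|f\|_b \leq C$ if and only if
\[ |\ip{f}{h}| \leq C\|D_bh\|_2, \quad h \in H^2. \]
One direction is the Cauchy-Schwarz inequality, and the other is the Riesz representation theorem applied to the functional $D_bh \mapsto \ip{h}{f}$. Also,
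\begin{equation} \label{defect}
\|D_bh\|_2^2 = \|h\|_2^2 - \|T_{\conj{b}}h\|_2^2 = \|\Delta h\|_2^2 + \dist_{L^2}(\conj{b}h, H^2)^2.
\end{equation}
Thus $|\ip{P_+(\Delta u)}{h}| \leq \|u\|_2\|\Delta h\|_2 \leq \|u\|_2 \|D_bh\|_2$, which proves $(i)$.

Multiplication by $g$ is a contraction of $L^2(m)$ which preserves $H^2$, so the last expression in \eqref{defect} shows that $\|D_c(gh)\|_2 \leq \|D_ch\|_2$. Since $T_{\conj{b}} = T_{\conj{b/c}}T_{\conj{c}}$, the middle expression shows that $\|D_ch\|_2 \leq \|D_bh\|_2$. For $f \in \hil(c)$ we obtain $|\ip{T_{\conj{g}}f}{h}| = |\ip{f}{gh}| \leq \|f\|_c\|D_bh\|_2$, which proves $(ii)$.
\end{proof}

\subsection{The density theorem and its proof}

\begin{thm} \textbf{(Density of $\A^\infty$ in $\hb$)} \label{mainthm}
Let $b = BS_\mu$ be as in \eqref{factorization}. Suppose that there are Beurling-Carleson sets $E_1, E_2, \ldots$, of zero or positive Lebesgue measure, such that
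\[ \mu(\T \setminus \cup_n E_n) = 0 \qquad \text{and} \qquad \int_{E_n} \log \Delta \, dm > -\infty \ \text{ for all } n. \]
Then $\A^\infty \cap \hb$ is dense in $\hb$.
\end{thm}

Let us first check that this contains \cite[Theorem 7.3]{LM}. Under \eqref{LMhyp}, the sets $E_n$ together carry both $\log(1/|b|)\,dm$ and $\nu_{\mathcal{K}}$. We add to them countably many Beurling-Carleson sets of measure zero which carry $\nu_{\mathcal{C}}$. For these the integral condition is trivial, and the enlarged family carries $\mu$. (In the statement in \cite{LM}, the set carrying $\nu_{\mathcal{K}}$ is identified only up to Lebesgue measure zero. The representative meant is $\cup_n E_n$, as specified in the introduction of that paper and in \eqref{LMhyp}.)

\begin{proof}
Passing to finite unions, we may assume that the sets $E_n$ increase. The kernels span a dense subspace of $\hb$, so it suffices to fix $\lambda \in \D$ and approximate $k = k_b(\lambda, \cdot)$.

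Let $B_n$ be the $n$th partial product of $B$ (or $B$ itself, if it is finite), let $\mu_n$ be the restriction of $\mu$ to $E_n$, and put
\[ b_n = B_nS_{\mu_n}, \qquad k_n = k_{b_n}(\lambda, \cdot). \]
Then $b_n$ and $b/b_n$ are in the closed unit ball of $H^\infty$. Since $\mu(\T \setminus E_n) \to 0$, we have $b_n(\lambda) \to b(\lambda)$, and hence $k_n(\lambda) \to k(\lambda)$. By Lemma \ref{tamelemma}, $k_n$ is tame off $E_n$.

The function $\rho = \Delta 1_{E_n} + d_{E_n}$ has an integrable logarithm, by the hypothesis and \eqref{BC}. Let $g_n$ be given by Lemma \ref{cutoff} for this $\rho$ and $\varepsilon = 1/n$. Then $g_n$ satisfies \eqref{decay} for the set $E_n$, and $|g_n| \leq M_n\Delta$ almost everywhere on $E_n$ for some constant $M_n$. Choose a Taylor polynomial $p_n$ of $k_n$ with $M_n\|k_n - p_n\|_2 \leq 1/n$, and define
\[ f_n = P_+\big( \conj{g_n}\,( p_n1_{E_n} + k_n1_{\T \setminus E_n}) \big), \qquad u_n = T_{\conj{g_n}}k_n. \]

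First, we have
\[ f_n = T_{\conj{g_n}}p_n + P_+\big( \conj{g_n}(k_n - p_n)1_{\T \setminus E_n} \big). \]
The first term is a polynomial, since $\conj{g_n}p_n$ has no frequencies above the degree of $p_n$. The second is in $\A^\infty$ by Proposition \ref{smoothprop}. Thus $f_n \in \A^\infty$.

Next, part $(ii)$ of Lemma \ref{hblemma} shows that $u_n \in \hb$ and $\|u_n\|_b^2 \leq \|k_n\|_{b_n}^2 = k_n(\lambda)$. Since $|g_n| \leq M_n\Delta$ on $E_n$, part $(i)$ applies to
\[ u_n - f_n = P_+\big( \conj{g_n}(k_n - p_n)1_{E_n} \big). \]
It follows that $f_n \in \hb$ and $\|u_n - f_n\|_b \leq M_n\|k_n - p_n\|_2 \leq 1/n$.

Finally,
\[ \|u_n - k_n\|_2 \leq \|k_n\|_\infty \|1-g_n\|_2 \leq \frac{2}{n(1-|\lambda|)}, \]
so $u_n(\lambda) - k_n(\lambda) \to 0$, and therefore $u_n(\lambda) \to k(\lambda)$. The reproducing property of $k$ now gives
\[ \|u_n - k\|_b^2 = \|u_n\|_b^2 - 2\Re u_n(\lambda) + k(\lambda) \leq k_n(\lambda) - 2\Re u_n(\lambda) + k(\lambda) \to 0. \]
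Hence the functions $f_n \in \A^\infty \cap \hb$ converge to $k$ in the norm of $\hb$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
\textsc{A. Aleman and B. Malman}, \emph{Density of disk algebra functions in de Branges-Rovnyak spaces}, C. R. Math. Acad. Sci. Paris, 355 (2017), pp.~871--875.

\bibitem{DK}
\textsc{K. Dyakonov and D. Khavinson}, \emph{Smooth functions in star-invariant subspaces}, Contemp. Math., 393 (2006), pp.~59--66.

\bibitem{EFKMR}
\textsc{O. El-Fallah, E. Fricain, K. Kellay, J. Mashreghi and T. Ransford}, \emph{Constructive approximation in de Branges-Rovnyak spaces}, Constr. Approx., 44 (2016), pp.~269--281.

\bibitem{garnett}
\textsc{J. B. Garnett}, \emph{Bounded Analytic Functions}, Springer, New York, 2007.

\bibitem{khrushchev}
\textsc{S. V. Khrushchev}, \emph{The problem of simultaneous approximation and of removal of the singularities of Cauchy type integrals}, Trudy Mat. Inst. Steklov., 130 (1978), pp.~124--195.

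\bibitem{LM}
\textsc{A. Limani and B. Malman}, \emph{Constructions of some families of smooth Cauchy transforms}, Canad. J. Math., published online in 2023. Statement numbers refer to arXiv:2111.14112.

\bibitem{LMinner}
\textsc{A. Limani and B. Malman}, \emph{Inner functions, invariant subspaces and cyclicity in $\mathcal{P}^t(\mu)$-spaces}, arXiv:2108.08625.

\bibitem{LMmodel}
\textsc{A. Limani and B. Malman}, \emph{On model spaces and density of functions smooth on the boundary}, Rev. Mat. Iberoam., 39 (2023), pp.~1059--1071.

\bibitem{LMproblem}
\textsc{A. Limani and B. Malman}, \emph{On the problem of smooth approximations in de Branges-Rovnyak spaces and connections to subnormal operators}, arXiv:2108.08629.

\bibitem{malman}
\textsc{B. Malman}, \emph{Weighted Korenblum-Roberts theory}, arXiv:2503.20054.

\bibitem{sarason}
\textsc{D. Sarason}, \emph{Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, New York, 1994.

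\bibitem{TW}
\textsc{B. A. Taylor and D. L. Williams}, \emph{Ideals in rings of analytic functions with smooth boundary values}, Canad. J. Math., 22 (1970), pp.~1266--1283.

\end{thebibliography}

\end{document}
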